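\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\NCA}{\mathsf{NCA}}
\newcommand{\yb}{\bar y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Distance Labeling for Trees: The Second-Order Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance labeling scheme gives every node of a tree a bit string, so that the distance between two nodes is a function of their two strings. The shortest known labels for trees on $n$ nodes have $\frac14\log^2 n+O(\log^{1.5}n)$ bits [PODC '17]. We show that the optimal length is
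\[
\tfrac14\log^2 n-\tfrac14\log n\log\log n\pm O(\log n),
\]
and that it can be attained with constant query time. Both bounds are new. Our labels are shorter than the lower bound of $\frac14\log^2n-O(\log n)$ stated in [ICALP '16]. The argument given there supports only $\frac14\log^2n-\frac12\log n\log\log n-O(\log n)$.

The same proofs determine the optimal label length, up to a constant number of machine words, for weighted trees, for distances bounded by $k$, and for $(1+\eps)$-approximate distances. For the last two problems, the previous bounds were tight only up to constant factors.
\end{abstract}

\section{Introduction}

A labeling scheme distributes the description of a graph among its nodes, so that a query about two nodes can be answered from their two labels. The cost of a scheme is the length of its longest label. For several queries on trees, the optimal cost is known beyond its leading term. It is $\log n+O(1)$ for adjacency~\cite{ADK}, $\log n+\Theta(\log\log n)$ for ancestry~\cite{ABR,FK}, and $\log n+\Theta((\log\log n)^2)$ for routing~\cite{GJL,Li}. (Logarithms are binary.) In this paper we find the second-order term for distances, including its coefficient.

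\paragraph{Labeling schemes for exact distances.}
Peleg~\cite{Peleg} gave labels of $O(\log^2n)$ bits, and Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR} showed that $\frac18\log^2n-O(\log n)$ bits are needed. Alstrup, G\o rtz, Halvorsen and Porat~\cite{AGHP} placed the leading constant between $\frac14$ and $\frac12$. Freedman, Gawrychowski, Nicholson and Weimann~\cite{FGNW} then showed that it is $\frac14$. Their scheme has constant query time and labels of $\frac14\log^2n+o(\log^2n)$ bits, where the error term given by the proof is $O(\log^{1.5}n)$. We know of no later improvement.

The lower bound of~\cite{AGHP} is stated there, and quoted in~\cite{FGNW}, as $\frac14\log^2n-O(\log n)$. This error term needs a correction. The proof shows that certain trees, with $h$ levels of branching and a length parameter $V$, require $\frac h2\log V-\frac14h(h-1)$ bits. Once their edges are subdivided, these trees have $\Theta(hV)$ nodes. Subject to $hV=O(n)$, the maximum of this expression is $\frac14\log^2n-\frac12\log n\log\log n\pm O(\log n)$. Our main theorem shows that the stated bound is false, and that the proved one is not tight.

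\begin{theorem}\label{thm:main}
Trees on $n$ nodes have a distance labeling scheme with constant query time and labels of
\[
\tfrac14\log^2n-\tfrac14\log n\log\log n+O(\log n)
\]
bits. Every scheme needs $\frac14\log^2n-\frac14\log n\log\log n-O(\log n)$ bits, even for trees of maximum degree~$3$.
\end{theorem}

Here is an informal explanation of the formula. In the hardest trees, a subtree of size $2^y$ begins with a path of length about $2^y/y$ and then branches. The depth of the branching node carries $y-\log y$ bits, which must be divided between the labels on its two sides. The best division depends on the sizes of the two sides, and about $\sqrt y$ different divisions occur. Specifying one takes another $\frac12\log y$ bits. Each side pays about half of the total, and summing $\frac12y-\frac14\log y$ over $y\le\log n$ gives the theorem.

Our upper bound takes from Freedman et al.~\cite{FGNW} the idea of dividing the bits of a distance between two labels. It also follows them in charging these bits to a quadratic potential, with a separate case for very small subtrees. There are two new ingredients. First, we store a depth modulo a number that is just large enough, and let long paths count towards the potential. Second, only one of the two sides records how the bits were divided. The other side stores its part \emph{without knowing how long it is}, and perfect hashing lets the decoder find that part at query time.

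The lower bound shows that the cost of specifying the division cannot be avoided. As in~\cite{GPPR,AGHP}, we use binary trees with all leaves at the same depth, and count the pairs of labels separated by the root. The difference is that we slightly unbalance every branching, by a random amount. We then prove by induction that a fixed set of $N$ labels suffices for the random tree with probability at most $(N/g)^2$, for a suitable $g$. The exponent $2$ is what forces different imbalances to use essentially different pairs of labels. An induction on the probability that a random tree can be labeled from a fixed set was recently used for routing by Li~\cite{Li}, with different trees and a different inductive step.

\paragraph{Labeling schemes for weighted trees.}
With integer weights up to $W$, the optimal length is $\Theta(\log n\log(nW))$~\cite{Peleg,GPPR}. We prove Theorem~\ref{thm:main} as the case $W=1$ of the following statement.

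\begin{theorem}\label{thm:weighted}
For $n\ge2$ and $W\ge1$, the optimal length of distance labels for trees on $n$ nodes with edge weights in $\{1,\dots,W\}$ is
\[
\tfrac14\log^2n+\tfrac12\log n\log W-\tfrac14\log n\log\log(nW)\pm O(\log(nW)).
\]
The upper bound holds with constant query time, and the lower bound holds for maximum degree~$3$.
\end{theorem}

\paragraph{Labeling schemes for bounded distances.}
A \emph{$k$-distance} scheme for unweighted trees must return the distance when it is at most $k$, and otherwise report that it is larger. For $k=O(\log n)$, labels of $O(\log n)$ bits suffice, and for larger $k$ the optimal length is $\Theta(\log n\log(k/\log n))$~\cite{FGNW}. We replace the unknown constant factor by an additive $O(\log n)$. For $1\le b\le\log n$, define
\[
\Lambda_n(b)=\tfrac12\,b\log n-\tfrac14\,b^2+\tfrac14(\log n-2b)\log b .
\]
Note that $\Lambda_n(\log n)$ is the expression in Theorem~\ref{thm:main}.

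\begin{theorem}\label{thm:k}
For $2\log n\le k\le n$, the optimal length of $k$-distance labels is $\Lambda_n(\log(k/\log n))\pm O(\log n)$. The upper bound holds with constant query time.
\end{theorem}

\paragraph{Labeling schemes for approximate distances.}
A \emph{$(1+\eps)$-approximate} scheme may return any value between the distance and $1+\eps$ times the distance. After earlier work on particular values of $\eps$~\cite{GKKPP,AGHP}, the optimal length for unweighted trees was shown to be $\Theta(\log n\log(1/\eps))$~\cite{FGNW}. It turns out to be governed by the same function.

\begin{theorem}\label{thm:approx}
For $1/n\le\eps\le1/2$, the optimal length of $(1+\eps)$-approximate distance labels is $\Lambda_n(\log(1/\eps))\pm O(\log n)$. The upper bound holds with constant query time.
\end{theorem}

All implicit constants are absolute. We do not determine the coefficient of the remaining $\log n$ term. The table compares the results for unweighted trees.

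\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}
\toprule
\bf Label type & \bf Previously proved & \bf This paper, up to $\pm O(\log n)$\\
\midrule
Exact & $\le\frac14\log^2n+O(\log^{1.5}n)$ \cite{FGNW} & $\frac14\log^2n-\frac14\log n\log\log n$\\
 & $\ge\frac14\log^2n-\frac12\log n\log\log n-O(\log n)$ \cite{AGHP} & \\
$k$-distance & $\Theta(\log n\log(k/\log n))$ \cite{FGNW} & $\Lambda_n(\log(k/\log n))$\\
Approximate & $\Theta(\log n\log(1/\eps))$ \cite{FGNW} & $\Lambda_n(\log(1/\eps))$\\
\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ and $\ell=\log(nW)$, where $W=1$ for unweighted trees. Query times refer to a word RAM with words of $\Omega(\ell)$ bits and the usual arithmetic, bitwise and most-significant-bit operations. The lower bounds allow any decoder, which may depend on $n$, $W$, $k$ and $\eps$.

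In a rooted tree, $\depth(u)$ is the weighted distance from the root to $u$, and $\NCA(u,v)$ is the nearest common ancestor of $u$ and $v$. The distance between them is
\begin{equation}\label{eq:dist}
\dist(u,v)=\depth(u)+\depth(v)-2\,\depth(\NCA(u,v)).
\end{equation}
For the upper bounds we make the usual reduction to leaves of binary trees. Root the input tree and attach a new leaf to every node by an edge of weight $0$. Expand the nodes with more than two children using edges of weight $0$, and suppress the nodes with one child. In the resulting tree $T$, every internal node has two children, and the total weight is less than $nW$. Its $n$ leaves have the same pairwise distances as the original nodes.

\paragraph{The reach of a node.}
Let $w$ be an internal node of $T$. For each of its two children, take the largest distance from $w$ to a leaf in the subtree of that child. The \emph{reach} $h_w$ is the smaller of these two numbers.

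\begin{lemma}\label{lem:reach}
We have $\sum_wh_w\le nW$. If $u\ne v$ are leaves and $w=\NCA(u,v)$, then
\[
0\le\min\{\depth(u),\depth(v)\}-\depth(w)\le h_w .
\]
\end{lemma}
\begin{proof}
The larger of the two numbers defining $h_w$ is the weighted height of the subtree of $w$. By induction, the total weight of any subtree therefore equals its height plus the sum of the reaches in it. This gives the first claim. For the second, one of $u,v$ lies below the child that attains $h_w$.
\end{proof}

\paragraph{Labeling schemes for NCA.}
We use the following consequence of~\cite[Lemma~2.1]{FGNW}, which is based on~\cite{AHL,AGHP}.

\begin{lemma}\label{lem:nca}
The edges of $T$ can be classified as heavy or light so that every node has at most one heavy edge to a child, and every path from the root has $O(\log n)$ light edges. Moreover, there are labels of $O(\log n)$ bits such that the labels of $u$ and $v$ give, in constant time, the number of light edges between the root and $\NCA(u,v)$.
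\end{lemma}

\paragraph{Encoding integers and strings.}
The next lemma is standard: write the numbers in unary and add the select structure of Clark~\cite{Clark}.

\begin{lemma}\label{lem:unary}
There is a constant $\gamma$ such that $m$ nonnegative integers with sum $S$ can be stored in $\gamma(m+S)$ bits, with constant-time access to every entry and every prefix sum. In particular, a monotone sequence of $O(\ell)$ integers from $[0,O(\ell)]$ can be stored in $O(\ell)$ bits with constant-time access.
\end{lemma}

For every nonempty $S\subseteq\{0,\dots,m-1\}$ there is a bijection from $S$ to $\{0,\dots,|S|-1\}$ that can be stored in $O(|S|+\log\log m)$ bits and evaluated in constant time~\cite{SS,HT}. Such \emph{minimal perfect hash functions} are a standard way to store values without their keys; see~\cite{HKP} for related work on values of varying length. We need a version in which the query supplies the length.

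\begin{lemma}\label{lem:retrieval}
Let $J\subseteq\{0,\dots,m-1\}$, and for $j\in J$ let $\sigma_j$ be a bit string of length less than $m$. These strings can be stored in $\sum_j|\sigma_j|+O(m)$ bits so that, given $j\in J$ and $|\sigma_j|$, we can locate $\sigma_j$, as two contiguous pieces, in constant time.
\end{lemma}
\begin{proof}
Let $q=\ceil{\sqrt m}$. Cut $\sigma_j$ into a head of length $q\floor{|\sigma_j|/q}$ and a tail of length $|\sigma_j|\bmod q$. Group the heads by length, and separately the tails by length. There are at most $2q$ groups. For each nonempty group, store a minimal perfect hash function for its set of indices $j$, followed by its pieces in order of hash value. A directory of $O(q\log m)$ bits points to these objects. Apart from the pieces, this takes $O(|J|+q\log m)=O(m)$ bits. The length $|\sigma_j|$ identifies the two groups to look in. All pieces in a group are equally long, so the hash value of $j$ gives the position.
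\end{proof}

\paragraph{The potential.}
All our bounds are expressed through one function, which depends on a parameter $z\ge4$ called the \emph{cap}. For exact distances the cap is so large that it has no effect. For $y\ge1$, let
\[
\yb=\min\{y,z\},\qquad
\varphi(y)=\tfrac12\yb-\tfrac14\log\yb,\qquad
\Phi(y)=\int_1^y\varphi(t)\,dt,\qquad
M(y)=2^{\yb}/\yb .
\]
The function $\varphi$ is non-decreasing and $\frac12$-Lipschitz, and $\yb/4\le\varphi(y)\le\yb/2$. Hence, for $0\le\delta\le y-1$,
\begin{equation}\label{eq:taylor}
\varphi(y)\,\delta-\delta^2/4\;\le\;\Phi(y)-\Phi(y-\delta)\;\le\;\varphi(y)\,\delta .
\end{equation}
In particular, changing $y$ by a constant changes $\Phi(y)$ by $O(y)$. The function $M$ is non-decreasing for $y\ge2$.

\begin{lemma}\label{lem:eval}
\begin{enumerate}[label=(\arabic*)]
\item If $\mu=\log W+O(1)$ and $\nu=\ell+O(1)$ both lie in $[1,z]$, then
\[
\Phi(\nu)-\Phi(\mu)=\tfrac14\log^2n+\tfrac12\log n\log W-\tfrac14\log n\log\ell\pm O(\ell).
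\]
\item If $1\le b\le\log n$ and $z=b+\log b+O(1)$, then $\Phi(\log n)=\Lambda_n(b)\pm O(\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\le z$, integration gives $\Phi(y)=\frac14y^2-\frac14y\log y\pm O(y)$.

(1) Put $\omega=\log W$, so that $\ell=\log n+\omega$. Up to $O(\ell)$, the difference equals $\frac14(\ell^2-\omega^2)-\frac14\log n\log\ell-\frac14\omega\log(\ell/\omega)$. The product $\omega\log(\ell/\omega)$, read as $0$ when $\omega=0$, lies in $[0,\ell]$.

(2) Write $L=\log n$ and $Q=\frac12Lz-\frac14z^2-\frac14L\log z$. If $z\le L$, then $\Phi(L)=\Phi(z)+(L-z)\varphi(z)=Q\pm O(L)$. If $z>L$, then $z-L\le\log L+O(1)$, and again $Q=\frac14L^2-\frac14(z-L)^2-\frac14L\log z=\Phi(L)\pm O(L)$. Now substitute the value of $z$ into $Q$, using $z^2=b^2+2b\log b\pm O(b)$ and $\log z=\log b\pm O(1)$.
\end{proof}

We use two choices of the cap that fit part~(2). For real $b\ge1$ and integer $\beta\ge1$,
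\begin{equation}\label{eq:caps}
z=b+\log b\ \text{ gives }\ 2^z/z\le2^b,
\qquad
z=\beta+\ceil{\log\beta}+3\ \text{ gives }\ 2^z/z\ge2^\beta .
\end{equation}

\section{Distance Labeling}\label{sec:exact}

This section establishes Theorem~\ref{thm:weighted}, and with it Theorem~\ref{thm:main}. Sections~\ref{sec:shares}--\ref{sec:wrap} contain the upper bound, and Section~\ref{sec:lower} the lower bound. Each bound rests on a lemma that we state for an arbitrary cap, so that it can be reused in Sections~\ref{sec:k} and~\ref{sec:approx}.

\subsection{Shares and Tags}\label{sec:shares}

We will name the children of every internal node $w$ of $T$ as $w_0$ and $w_1$, and choose two integer \emph{quotas} $a_0(w)\ge0$ and $a_1(w)\ge1$. A leaf in the subtree of $w_i$ is \emph{on side $i$} of $w$. Once the quotas are fixed, every leaf $u$ may be given two items for each proper ancestor $w$:
\begin{itemize}
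\item a \emph{share}, which is any string of $a_i(w)$ bits, where $u$ is on side $i$ of $w$;
\item a \emph{tag} $\tau(u,w)$, which is an integer in $[0,O(\ell)]$ that does not decrease as $w$ moves towards the root.
\end{itemize}
Tags are needed only in Sections~\ref{sec:k} and~\ref{sec:approx}.

\begin{lemma}[Sharing Lemma]\label{lem:sharing}
Let the cap $z\ge4$ be an integer with $z=O(\ell)$. There are quotas satisfying
\begin{equation}\label{eq:quota}
2^{a_0(w)+a_1(w)}>\min\{h_w,\,2^z/z\}
\end{equation}
such that, for any shares and tags, the leaves of $T$ have labels of $\Phi(\ell+5)-\Phi(\log W+4)+O(\ell)$ bits with the following property. From the labels of two leaves we can tell in constant time whether the leaves are equal. If they are not, and $w$ is their nearest common ancestor, we can find in constant time both quotas of $w$, the side of each leaf, both shares for $w$, and the tag for $w$ of each leaf whose share is nonempty.
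\end{lemma}

\subsection{Quotas and Labels}\label{sec:quotas}

Give every leaf the \emph{mass} $16W$, and every internal node the mass $s_w=s_{w_0}+s_{w_1}+h_w$. Name the children so that $s_{w_0}\ge s_{w_1}$. Let $y_w=\log s_w$. By Lemma~\ref{lem:reach}, the root has mass at most $17nW$, so
\[
\log W+4\le y_w\le\ell+5 .
\]
The \emph{level} of $w$ is $\floor{16y_w}$. All levels are less than $m=\floor{16(\ell+5)}+1$.

Fix an internal node $w$. We write $y=y_w$, $\varphi=\varphi(y)$ and $a_i=a_i(w)$, and put
\[
p_i=s_{w_i}/s_w,\qquad \theta=h_w/s_w,\qquad \delta_i=-\log p_i,\qquad Y=\floor{\yb},\qquad \lambda=\floor{\log Y}=\floor{\log\yb}.
\]
Thus $p_0+p_1+\theta=1$ and $y_{w_i}=y-\delta_i$. The integers $Y$ and $\lambda$ can be computed from $z$ and the level of $w$. We call $w$ \emph{lopsided} if $p_1\le1/16$, and \emph{balanced} otherwise.

\paragraph{Lopsided nodes.}
Here the small side stores everything: we set $a_0=0$ and $a_1=Y+1$.

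\begin{lemma}\label{lem:lopsided}
A lopsided node satisfies~\eqref{eq:quota}, and $a_1\le\Phi(y)-\Phi(y_{w_1})+5$.
\end{lemma}
\begin{proof}
We have $2^{a_1}>2^{\yb}=\min\{s_w,2^z\}$, which gives~\eqref{eq:quota}. By~\eqref{eq:taylor}, $a_1\le4\varphi+1\le\Phi(y)-\Phi(y-4)+5$. Finally, $y_{w_1}\le y-4$.
\end{proof}

\paragraph{Balanced nodes.}
Now $1/16<p_1\le p_0<15/16$, and so $1/16<\delta_0\le\delta_1<4$. The deviation of $w$ from an even split is measured by
\[
\eta=\theta+(p_0-p_1)^2\le1 .
\]
Let $r=r(w)$ be the least nonnegative integer with $4^r\ge\yb\eta$. By minimality, $4^r\le1+4\yb\eta$. We set
\[
a_1=\floor{\varphi\delta_1},\qquad a_0=\max\{0,\;Y+1-\lambda+2r-a_1\}.
\]
Since $\varphi\ge1$ and $\delta_1\ge1$, we have $a_1\ge1$. The \emph{header} of $w$ is the signed integer $a_1-\floor{Y/2}$, written with exactly $r+\floor{\lambda/2}+6$ bits. Only the leaves on side $0$ will store $r$ and the header. Accordingly, the \emph{costs} of the two sides are
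\[
c_0=a_0+(r+\floor{\lambda/2}+6)+\gamma r,\qquad c_1=a_1,
\]
where $\gamma$ is the constant of Lemma~\ref{lem:unary}.

\begin{lemma}\label{lem:balanced}
A balanced node satisfies~\eqref{eq:quota}, its header fits in the stated number of bits, and $c_i\le\Phi(y)-\Phi(y_{w_i})+O(1)$ for $i=0,1$.
\end{lemma}
\begin{proof}
We have $2^{a_0+a_1}\ge2^{Y+1-\lambda}4^r>4^r\,2^{\yb}/\yb$. If $y\le z$, the last expression is at least $\eta2^y\ge\theta s_w=h_w$. If $y>z$, it is at least $2^z/z$. This proves~\eqref{eq:quota}.

Next, $1-2p_1=\theta+(p_0-p_1)\le2\sqrt\eta$ and $2p_1>1/8$. Therefore
\[
0\le\delta_1-1=-\log(2p_1)\le\frac{1-2p_1}{2p_1\ln2}\le24\sqrt\eta ,
\]
and so $0\le\varphi\delta_1-\varphi\le12\yb\sqrt\eta\le12\cdot2^r\sqrt{\yb}$. Also $|\varphi-\yb/2|=\frac14\log\yb\le\sqrt{\yb}$. The two roundings contribute at most $2\le\sqrt{\yb}$. Since $\sqrt{\yb}<2^{\floor{\lambda/2}+1}$, we get
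\[
\bigl|a_1-\floor{Y/2}\bigr|\le14\cdot2^r\sqrt{\yb}<2^{r+\floor{\lambda/2}+5},
\]
so the header fits together with its sign.

By~\eqref{eq:taylor} and $\delta_i<4$, it remains to show that $c_i\le\varphi\delta_i+O(1)$. This is clear for $c_1$. If $a_0=0$, then $c_0=O(\log\yb)$ while $\varphi\delta_0\ge\yb/64$, and we are done. Suppose that $a_0>0$. We use the inequality
\[
\delta_0+\delta_1-2=-\log(4p_0p_1)\ge1-4p_0p_1=1-(1-\theta)^2+(p_0-p_1)^2\ge\eta .
\]
It gives
\begin{align*}
c_0&\le\yb-\tfrac12\log\yb-\varphi\delta_1+(\gamma+3)r+O(1)\\
&=\varphi\cdot(2-\delta_1)+(\gamma+3)r+O(1)\\
&\le\varphi\delta_0-\varphi\eta+(\gamma+3)r+O(1).
\end{align*}
Finally, $\varphi\eta\ge\yb\eta/4\ge(4^r-1)/16$, so $(\gamma+3)r-\varphi\eta$ is at most an absolute constant.
\end{proof}

\paragraph{The labels.}
A proper ancestor $w$ of a leaf $u$ is \emph{charged} to $u$ if $w$ is balanced or $u$ is on side $1$ of $w$. For every other ancestor, the share of $u$ is empty. On the edge leading from a charged ancestor towards $u$, the value $y$ drops by more than $1/16$. Hence the ancestors charged to $u$ have distinct levels, and there are at most $m$ of them.

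Classify the edges by Lemma~\ref{lem:nca}, and fix a preorder that follows heavy edges last. The label of $u$ has six parts, preceded by a self-delimiting directory of $O(\ell)$ bits that locates them.
\begin{enumerate}
\item\label{p:basic} The numbers $m$ and $z$, the preorder number of $u$, and its label from Lemma~\ref{lem:nca}.
\item\label{p:light} For each light edge $(w,w_i)$ on the path from the root to $u$, in order: the level of $w$, the bit $i$, and a bit telling whether $w$ is balanced. The levels are monotone and are stored by Lemma~\ref{lem:unary}.
\item\label{p:tags} The tags for the charged ancestors, in an array indexed by level. The unused entries are filled so that the array is monotone, and it is stored by Lemma~\ref{lem:unary}.
\item\label{p:r} An array indexed by level, holding $r(w)$ for every balanced ancestor $w$ that has $u$ on side $0$, and zeros elsewhere. It is stored by Lemma~\ref{lem:unary}.
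\item\label{p:headers} The headers of the ancestors in part~\ref{p:r}, indexed by level and stored by Lemma~\ref{lem:retrieval}.
\item\label{p:shares} The shares for the charged ancestors, indexed by level and stored by Lemma~\ref{lem:retrieval}.
\end{enumerate}
Every header and share has at most $16\yb$ bits, so Lemma~\ref{lem:retrieval} applies.

Parts~\ref{p:basic}--\ref{p:tags} take $O(\ell)$ bits. Parts~\ref{p:r}--\ref{p:shares} take $O(\ell)$ bits, plus $a_1$ for each charged lopsided ancestor, plus $c_i$ for each balanced ancestor that has $u$ on side $i$. By Lemmas~\ref{lem:lopsided} and~\ref{lem:balanced}, each of these at most $m$ terms is bounded by a constant plus the drop of $\Phi(y_w)$ along the next edge towards $u$. As $\Phi(y_w)$ never increases on the way from the root to $u$, the drops sum to at most $\Phi(\ell+5)-\Phi(\log W+4)$. This is the length claimed in Lemma~\ref{lem:sharing}.

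\subsection{Query Time Analysis}\label{sec:query}

Equal leaves are recognized by their preorder numbers. For distinct leaves with nearest common ancestor $w$, the decoder proceeds as follows.
\begin{enumerate}
\item Compute the number $t$ of light edges above $w$ by Lemma~\ref{lem:nca}. The path to the leaf with the smaller preorder number leaves $w$ by a light edge, which is its $(t+1)$-st light edge. Part~\ref{p:light} of that leaf's label gives the level of $w$, tells whether $w$ is balanced, and determines the sides of both leaves.
\item Compute $Y$ and $\lambda$ from the level. If $w$ is lopsided, this gives the quotas.
\item If $w$ is balanced, use the label of the leaf on side $0$. Read $r$ from part~\ref{p:r}. The length of the header is now known, so the header can be read from part~\ref{p:headers}. It gives $a_1$, and then $a_0$.
\item For each leaf whose quota is positive, $w$ is a charged ancestor and the length of the share is now known. Read the share from part~\ref{p:shares} and the tag from part~\ref{p:tags}.
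\end{enumerate}
Every string that is read has $O(\ell)$ bits, so each step takes constant time. This completes the proof of Lemma~\ref{lem:sharing}.

\subsection{Wrapping Up the Upper Bound}\label{sec:wrap}

Apply Lemma~\ref{lem:sharing} with $z=2\ceil\ell+4$. Then $2^z/z\ge2^{z/2}\ge nW$, so~\eqref{eq:quota} says that $2^{a_0+a_1}>h_w$ at every internal node $w$. Set all tags to zero. Give the leaves on side $1$ of $w$ the $a_1$ lowest bits of $\depth(w)$, and give the leaves on side $0$ the next $a_0$ bits. We call these the \emph{plain shares}. Every leaf also stores its own depth.

For distinct leaves $u,v$ with $w=\NCA(u,v)$, the decoder learns $\depth(w)$ modulo $2^{a_0+a_1}$. By Lemma~\ref{lem:reach}, $\depth(w)$ is the largest integer with this residue that does not exceed $\min\{\depth(u),\depth(v)\}$. Then~\eqref{eq:dist} gives the distance. Since $z\ge\ell+5$, Lemma~\ref{lem:eval}(1) shows that the labels have the length claimed in Theorem~\ref{thm:weighted}.

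\subsection{Lower Bound}\label{sec:lower}

The following lemma applies to exact, bounded and approximate distances alike. The type of query enters only through condition~\ref{h:answers}.

\begin{lemma}[Counting Lemma]\label{lem:counting}
Let $z\ge64$ and $64\le\mu<\nu$. Suppose that for every real $y\in(\mu,\nu]$ there is a set $X(y)$ of positive integers such that
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*]
\item\label{h:max} $\max X(y)\le2^y/\yb$;
\item\label{h:size} $|X(y)|\ge M(y)/8$;
\item\label{h:order} $\max X(y')<\min X(y)$ whenever $\mu<y'\le y-3/4$;
\item\label{h:answers} for distinct $x,x'\in X(y)$, no answer is correct both for distance $2x$ and for distance $2x'$.
\end{enumerate}
Consider the rooted trees in which every internal node has two children, the weights are positive integers with sum at most $2^\nu$, and there are at most $2^{\nu-\mu+2}$ leaves. Any scheme for the leaves of these trees needs labels of at least $\Phi(\nu)-\Phi(\mu)-7(\nu-\mu)-1$ bits.
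\end{lemma}

\paragraph{The random trees.}
For $y\in(\mu-2,\nu]$ we define a random tree $\mathcal T(y)$ with all leaves at the same depth. If $y\le\mu$, it is a single node. Otherwise, let $R=\floor{\sqrt{\yb}}$. Choose a \emph{height} $x\in X(y)$ and a \emph{tilt} $t\in\{1,\dots,R\}$, uniformly and independently, and put
\[
y_0=y-1-\frac{5+t}{\yb},\qquad y_1=y-1-\frac{5-t}{\yb}.
\]
Since $\yb\ge64$, both numbers lie in $(y-2,\,y-3/4]$. Given $x$ and $t$, draw independent trees $T_0\sim\mathcal T(y_0)$ and $T_1\sim\mathcal T(y_1)$. Join their roots to a new root, with weights chosen so that every leaf has depth $x$. By~\ref{h:order}, these weights are positive integers. Every leaf of $T_0$ is at distance $2x$ from every leaf of $T_1$.

\begin{lemma}\label{lem:size}
The tree $\mathcal T(y)$ has total weight at most $2^y$ and at most $2^{y-\mu+2}$ leaves.
\end{lemma}
\begin{proof}
Both claims hold for a single node. For $y>\mu$, we use $\cosh\xi\le e^{\xi^2/2}$, then $t^2\le\yb$, and finally $2^{-\xi}\le1-\xi/2$ for $\xi\in[0,1]$. They give
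\[
2^{y_0}+2^{y_1}=2^{y-5/\yb}\cosh\Bigl(\frac{t\ln2}{\yb}\Bigr)\le2^{y-4/\yb}\le2^y\Bigl(1-\frac2{\yb}\Bigr).
\]
By~\ref{h:max}, each of the two new edges has weight at most $2^y/\yb$. Both claims follow by induction.
\end{proof}

\paragraph{Counting labels.}
Fix a decoder. A finite set $A$ of labels \emph{hosts} a tree if its leaves can be given labels from $A$ so that the decoder answers correctly on every ordered pair of distinct leaves. Define
\[
\Psi(y)=\Phi(y)-\Phi(\mu)-7(y-\mu),\qquad g(y)=2^{\Psi(y)} .
\]
The function $\Psi$ is convex. Its derivative is $\varphi-7$, which is positive on $[62,\infty)$.

\begin{lemma}\label{lem:host}
For every $y\in(\mu-2,\nu]$ and every finite set $A$ of labels,
\[
\Pr[A\text{ hosts }\mathcal T(y)]\le\bigl(|A|/g(y)\bigr)^2 .
\]
\end{lemma}
\begin{proof}
We use induction along the recursive definition of $\mathcal T(y)$. If $y\le\mu$, then $g(y)\le1$, and the claim holds because the empty set hosts no tree.

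Let $y>\mu$. We first record two facts about $g$. By convexity and $\varphi(y)\le\yb/2$, every tilt satisfies
\[
\Psi(y_0)+\Psi(y_1)\ge2\Psi(y)-(\varphi(y)-7)(2+10/\yb)\ge2\Psi(y)-2\varphi(y)+9 .
\]
In other words,
\begin{equation}\label{eq:product}
g(y_0)\,g(y_1)\ge G,\qquad\text{where } G=2^{9-2\varphi(y)}g(y)^2 .
\end{equation}
On $[y-2,y]$, the derivative of $\Psi$ is at least $\varphi(y)-8\ge\yb/4$, as $\yb\ge64$. So increasing the tilt by one multiplies $g(y_1)$ by at least $2^{1/4}$. For every $N\ge0$, this implies
\begin{equation}\label{eq:geometric}
\sum_{t=1}^R\min\Bigl\{g(y_1),\frac{N^2}{g(y_1)}\Bigr\}\le\frac{2N}{1-2^{-1/4}}\le13N .
\end{equation}
Indeed, the terms with $g(y_1)\le N$ are dominated by a geometric series with first term $N$ and ratio $2^{-1/4}$, and so are the terms with $g(y_1)>N$.

For $\alpha\in A$ and $x\in X(y)$, let $N_x(\alpha)$ be the set of $\alpha'\in A$ such that the answer of the decoder on $(\alpha,\alpha')$ is correct for distance $2x$. For fixed $\alpha$ these sets are disjoint by~\ref{h:answers}, so
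\begin{equation}\label{eq:pairs}
\sum_{x\in X(y)}\sum_{\alpha\in A}|N_x(\alpha)|\le|A|^2 .
\end{equation}

Condition on $x$ and $t$, and let
\[
A'=\{\alpha\in A: N_x(\alpha)\text{ hosts }T_1\}.
\]
Suppose that $A$ hosts the whole tree, and that a leaf of $T_0$ receives the label $\alpha$. Then all labels used in $T_1$ belong to $N_x(\alpha)$, so $\alpha\in A'$. Thus $A'$ hosts $T_0$.

The set $A'$ is determined by $T_1$, which is independent of $T_0$. We apply the induction hypothesis first to $T_0$ and $A'$, using $\min\{1,\xi^2\}\le\xi$, and then to $T_1$ and each $N_x(\alpha)$:
\begin{align*}
\Pr[A\text{ hosts }\mathcal T(y)\mid x,t]
&\le\frac{\mathbb E\bigl[\,|A'|\bigm|x,t\bigr]}{g(y_0)}
\le\frac1{g(y_0)}\sum_{\alpha\in A}\min\Bigl\{1,\frac{|N_x(\alpha)|^2}{g(y_1)^2}\Bigr\}\\
&\le\frac1G\sum_{\alpha\in A}\min\Bigl\{g(y_1),\frac{|N_x(\alpha)|^2}{g(y_1)}\Bigr\}.
\end{align*}
The last step is~\eqref{eq:product}. The sets $N_x(\alpha)$ do not depend on $t$. Averaging over $t$ with~\eqref{eq:geometric}, and then over $x$ with~\eqref{eq:pairs}, we obtain
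\[
\Pr[A\text{ hosts }\mathcal T(y)]\le\frac{13\,|A|^2}{|X(y)|\,R\,G}.
\]
By~\ref{h:size} and $R\ge\sqrt{\yb}/2$, we have $|X(y)|\,R\ge2^{\yb}/(16\sqrt{\yb})=2^{2\varphi(y)-4}$. The denominator is therefore at least $32\,g(y)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counting}]
Suppose that labels of at most $L$ bits suffice, and let $A$ be the set of all such strings. By Lemma~\ref{lem:size}, $A$ hosts every outcome of $\mathcal T(\nu)$. Lemma~\ref{lem:host} then gives $2^{L+1}>|A|\ge g(\nu)$.
\end{proof}

\paragraph{Choosing the heights.}
Let $H(y)=2^y/\yb$. For any cap $z\ge64$, this function is increasing on $[2,\infty)$, and
\begin{equation}\label{eq:H}
H(y-3/4)\le\tfrac23H(y)\qquad\text{for }y\ge64 .
\end{equation}

To prove the lower bound of Theorem~\ref{thm:weighted}, take $\mu=\log W+64$ and $z=\nu=\ell-1$. We may assume that $\nu>\mu$, since otherwise $\log n\le65$ and the claim is trivial. Let $X(y)$ be the set of integers in $(\frac23H(y),H(y)]$. Here $H(y)=M(y)$, so $|X(y)|\ge M(y)/3-1\ge M(y)/8$. Condition~\ref{h:order} follows from~\eqref{eq:H}, and conditions~\ref{h:max} and~\ref{h:answers} are immediate.

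A tree from Lemma~\ref{lem:counting} has at most $2^{-63}n$ leaves, and hence fewer than $n/2$ nodes. Replace each edge of weight $e$ by a path of $\ceil{e/W}$ edges with weights in $\{1,\dots,W\}$ and total weight $e$. This adds at most $2^\nu/W=n/2$ nodes. Attach a path to the root to reach exactly $n$ nodes. The result has maximum degree $3$, and the distances between the original leaves are unchanged. So every scheme needs $\Phi(\nu)-\Phi(\mu)-O(\ell)$ bits. With Lemma~\ref{lem:eval}(1), this completes the proofs of Theorems~\ref{thm:weighted} and~\ref{thm:main}.

\section{\texorpdfstring{\boldmath$k$}{k}-Distance Labeling}\label{sec:k}

We turn to Theorem~\ref{thm:k}. Here $W=1$ and $b=\log(k/\log n)$.

\subsection{Lower Bound}

We may assume that $b\ge66$, as otherwise $\Lambda_n(b)=O(\log n)$. Take $z=b+\log b$, $\mu=64$ and $\nu=\log n-1$. To keep all distances at most $k$, we let the heights grow only linearly above the cap. Define
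\[
K(y)=\frac12\int_6^yM(t)\,dt ,
\]
and let $X(y)$ be the set of integers in $(K(y-3/4),K(y)]$.

Condition~\ref{h:order} is immediate. For $t\ge6$ with $t\ne z$, we have $H'(t)\ge(\ln2-1/t)H(t)\ge M(t)/2$. Thus $K(y)\le H(y)$, which gives~\ref{h:max}. Since $M(t)\ge M(y)/2$ on $[y-3/4,y]$, we have $|X(y)|\ge\frac3{16}M(y)-1\ge M(y)/8$, which is~\ref{h:size}. Finally, by~\eqref{eq:caps},
\[
2K(\nu)\le\nu\,2^z/z\le2^b\log n=k .
\]
So all the distances $2x$ must be reported exactly, and~\ref{h:answers} holds.

After subdivision into unit edges, the trees of Lemma~\ref{lem:counting} have at most $n/2+1$ nodes, and we pad them to $n$ nodes. Hence $\Phi(\log n)-O(\log n)$ bits are needed. By Lemma~\ref{lem:eval}(2), this is $\Lambda_n(b)-O(\log n)$.

\subsection{Upper Bound}

Let $\beta=\ceil b$, and apply Lemma~\ref{lem:sharing} with $z=\beta+\ceil{\log\beta}+3$. By~\eqref{eq:caps} and~\eqref{eq:quota}, every internal node satisfies $2^{a_0+a_1}>\min\{h_w,2^\beta\}$. We use the plain shares and the tags
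\[
\tau(u,w)=\min\bigl\{\floor{\dist(u,w)/2^\beta},\ \floor{\log n}+1\bigr\}.
\]
Every leaf also stores its depth, $n$, $k$ and $\beta$. By Lemma~\ref{lem:eval}(2), the labels have $\Lambda_n(b)+O(\log n)$ bits.

Let $u\ne v$ be leaves with $w=\NCA(u,v)$, where $v$ is on side $1$. As $a_1\ge1$, the decoder learns $\tau=\tau(v,w)$. If $\tau>\log n$, then $\dist(u,v)>2^\beta\log n\ge k$, and the decoder reports this. Otherwise it computes
\[
U=\min\{\depth(u),\ \depth(v)-2^\beta\tau\}.
\]
By Lemma~\ref{lem:reach} and the definition of the tag, $0\le U-\depth(w)\le\min\{h_w,2^\beta\}<2^{a_0+a_1}$. So $U$ and the two shares determine $\depth(w)$. The decoder obtains the exact distance from~\eqref{eq:dist} and compares it with $k$, all in constant time.

\section{Approximate Distance Labeling}\label{sec:approx}

It remains to prove Theorem~\ref{thm:approx}. Here $W=1$ and $b=\log(1/\eps)$.

\subsection{Lower Bound}

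Again assume that $b\ge66$, and take $z=b+\log b$, $\mu=64$ and $\nu=\log n-1$. Let $X(y)$ be the set of multiples of $q=\floor{\eps H(y)}+1$ in $(\frac23H(y),H(y)]$.

Condition~\ref{h:max} is immediate, and~\ref{h:order} follows from~\eqref{eq:H}. If $x<x'$ belong to $X(y)$, then $x'>x+\eps H(y)\ge(1+\eps)x$, which gives~\ref{h:answers}. We have $M(y)\le H(y)$, and $M(y)\le2^z/z\le1/\eps$ by~\eqref{eq:caps}. Therefore
\[
H(y)/q\ge\tfrac12\min\{H(y),1/\eps\}\ge M(y)/2 ,
\]
and $|X(y)|\ge M(y)/6-1\ge M(y)/8$, which is~\ref{h:size}. As in Section~\ref{sec:k}, Lemmas~\ref{lem:counting} and~\ref{lem:eval}(2) show that $\Lambda_n(b)-O(\log n)$ bits are needed.

\subsection{Upper Bound}

Let $\beta=\ceil b+3$, and apply Lemma~\ref{lem:sharing} with $z=\beta+\ceil{\log\beta}+3$. The tag $\tau(u,w)$ is the least integer $\tau\ge0$ with $\dist(u,w)<2^\tau$. Every leaf also stores its depth and $\beta$. Whatever the shares are, the labels have $\Lambda_n(b)+O(\log n)$ bits by Lemma~\ref{lem:eval}(2).

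Fix an internal node $w$, and let $B=a_0+a_1$, a number that the decoder learns. If $B\le\beta$, then~\eqref{eq:caps} and~\eqref{eq:quota} imply $2^B>h_w$. In this case we use the plain shares and answer exactly, as in Section~\ref{sec:wrap}. From now on, let $B>\beta$.

\paragraph{The shares.}
The bits of $\depth(w)$ that matter depend on how far the queried leaves are from $w$. We therefore give each leaf $u$ below $w$ its own \emph{window} of bit positions,
\[
[e_u-B,\,e_u),\qquad\text{where } e_u=\max\{B,\ \tau(u,w)+1\},
\]
and position $0$ is the least significant. Then
\begin{equation}\label{eq:window}
\dist(u,w)<2^{e_u-1},\qquad\text{and}\qquad \dist(u,w)\ge2^{e_u-2}\ \text{ if } e_u>B .
\end{equation}
Assign position $p$ to side $1$ if $p\bmod B<a_1$, and to side $0$ otherwise. The share of $u$ consists of the bits of $\depth(w)$ at those positions of its window that are assigned to its side. A window contains exactly $a_i$ positions of side $i$, so the share has the right length. These positions form at most two intervals, so the decoder can put the bits back in place in constant time.

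\paragraph{Answering a query.}
Consider two leaves with nearest common ancestor $w$, and call such a leaf \emph{active} if its share is nonempty. At least one is active, and every position is assigned to the side of an active leaf. The decoder computes the windows of the active leaves from their tags. Let $e$ and $E$ be the smallest and the largest right endpoint of these windows. Let $u$ be an active leaf with $e_u=e$, and let $v$ be the other queried leaf. Put $\rho=E-B\ge0$.

We compute an integer $D$ with $0\le\depth(w)-D<2^\rho$. If $\rho\ge e$, then $D=\depth(u)-2^{e-1}$ will do, by~\eqref{eq:window}. Suppose that $\rho<e$. Every position in $[\rho,e)$ lies in all the active windows, so the shares reveal $\floor{\depth(w)/2^\rho}$ modulo $2^{e-\rho}$. By~\eqref{eq:window},
\[
0\le\floor{\depth(u)/2^\rho}-\floor{\depth(w)/2^\rho}\le2^{e-\rho-1}.
\]
Hence the decoder can recover $\floor{\depth(w)/2^\rho}$, and it takes $D=2^\rho\floor{\depth(w)/2^\rho}$.

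The answer is $\depth(u)+\depth(v)-2D$. By~\eqref{eq:dist}, it is at least $\dist(u,v)$, and it is exact if $\rho=0$. If $\rho>0$, then $E>B$, and~\eqref{eq:window} gives $\dist(u,v)\ge2^{E-2}$. The error is then less than
\[
2^{\rho+1}=2^{3-B}\cdot2^{E-2}\le\eps\cdot\dist(u,v).
\]
All steps take constant time, which completes the proof of Theorem~\ref{thm:approx}.

\end{document}
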